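\documentclass[10pt, oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\def\<{\langle}
\def\>{\rangle}

\title{Asymptotic Freedom and the Higgs Mechanism}
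\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gross and Wilczek asked whether the Higgs mechanism can remove the massless non-abelian gauge fields of a four-dimensional gauge theory without destroying its asymptotic freedom. We prove that, unless the Yukawa couplings are tuned to a set of measure zero, it cannot. The result holds for every compact simple gauge group, all representations of scalars and fermions, and every renormalizable potential: each locus of classical vacua contains a point with non-abelian stabilizer. The proof combines a convexity property of the one-loop $\beta$-function with invariant theory. We also show that, for a simple gauge group, no theory with charged scalars and no fermions is asymptotically free.
\end{abstract}
\tableofcontents

\section{Introduction}

Elliott, Williams, and Yoo \cite{EWY} defined the one-loop $\beta$-function in Costello's formalism for perturbative field theory \cite{Costello}, and proved in that setting that Yang--Mills theory is asymptotically free. This makes perturbation theory reliable at short distances. At long distances a massless non-abelian gauge field typically becomes strongly coupled. The standard way to prevent this is the Higgs mechanism: one adds scalar fields, with a potential whose minima break the gauge group to a finite or abelian subgroup. The scalars come with quartic couplings, however, and these must now flow to zero in the ultraviolet too.

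Gross and Wilczek \cite{GW} asked in 1973 whether both requirements can be met. They found no example, and suggested in the same paper that the gauge symmetry of the strong interactions might be unbroken. In this paper we answer their question for all simple gauge groups. Our main result, Theorem \ref{main} with Corollary \ref{maincor}, says the following.
\begin{quote}
\emph{Let $G$ be compact and simple, and suppose that the scalars admit a renormalizable potential breaking $G$ to a subgroup with abelian Lie algebra. Then the theory has no asymptotically free trajectory with vanishing Yukawa couplings, and its asymptotically free couplings form a set of measure zero.}
\end{quote}
The exceptional set can't be removed. Since the work of Chang \cite{Chang} it has been known that Yukawa couplings tuned to an ultraviolet-unstable fixed ratio with the gauge coupling can reconcile the two requirements, as happens in supersymmetric theories.

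The closest earlier work is that of Cheng, Eichten, and Li \cite{CEL}. They reached the same conclusion for a list of scalar representations of $\mathrm O(N)$ and $\SU(N)$, namely several vectors, a single two-index tensor, and an adjoint with one vector. They also observed that a wide class of Yukawa couplings can be ignored. Later searches, and the status of the problem, are described in \cite{Callaway, GISS, HRZ, Hansen}. These works write out the fixed point equations one model at a time. That is impractical in general, since the number of quartic couplings is unbounded. We know of no earlier result covering arbitrary representations.

Let's describe the method. The one-loop $\beta$-function of the quartic potential, evaluated at any value of the field, is a \emph{convex} function of the potential. Averaging along an asymptotically free trajectory therefore produces a solution of a differential inequality. This inequality survives restriction to subrepresentations and further averaging, and it yields a sum rule which bounds the scalar representation in terms of Casimir invariants. Contracting the indices in the quartic $\beta$-function and completing a square is a device used by B\"ohm and Denner \cite{BD} and Skarke \cite{Skarke} in the study of finite theories, and our sum rule is of this kind.

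We then show that the representations left over are too small for a quartic potential to break the gauge group. Here we use the orbit space description of symmetry breaking, as in Abud and Sartori \cite{AS}, Schwarz's classification of representations with a free algebra of invariants \cite{Schwarz}, and an extension of Li's analysis of tensor fields \cite{Li}. The two bounds only just meet. In five cases, one of which is $E_6$ with two copies of the $\mathbf{27}$, our proof uses the fact that the first coefficient of the $\beta$-function takes discrete values.

The sum rule has a second consequence. Coleman and Gross \cite{CG} showed that asymptotic freedom requires non-abelian gauge fields. We show in Theorem \ref{nofermions} that, for a simple gauge group, asymptotic freedom with charged scalars also requires fermions.

We should be clear about scope. The one-loop $\beta$-function of a general renormalizable theory is taken from the literature. Our vacua are minima of the classical potential, so we say nothing about vacua selected by radiative corrections or by strong dynamics. Semisimple groups, with scalars charged under several factors, are not treated.

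\subsection{Outline of the Paper}
In Section \ref{setup} we recall the one-loop $\beta$-function and say what we mean by a vacuum. In Section \ref{beta} we'll extract from asymptotic freedom a condition on the scalar representation alone, and derive the sum rule. Section \ref{higgs} is purely classical: there we prove that several families of representations always leave a non-abelian group unbroken. In Section \ref{proof} we check that these families exhaust the representations allowed by Section \ref{beta}. Two calculations that go beyond the sum rule are in the appendices.

\subsection{Notation and Terminology}
\begin{itemize}
\item $G$ is a compact, simple, simply connected Lie group of dimension $d$ and dual Coxeter number $h$. We fix an orthonormal basis $X_A$ of $\g$, normalized so that the Casimir operator $\Gamma=-\sum_AX_A^2$ acts on $\g$ by $h$.
\item Scalar representations are real and orthogonal, and $n$ denotes the real dimension. The \emph{index} of a representation is $T=(\tr\Gamma)/d$, with the complex trace in the case of fermions. On an irreducible representation $\Gamma$ is a scalar $C$, so $T=nC/d$.
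\item $\St$ is the standard representation $\FF^N$ of $\Spin(N)$, $\SU(N)$, or $\Sp(N)$, where $\FF=\RR,\CC,\HH$. We write $\bS$ for an irreducible real spinor representation, and $kW$ for $W^{\oplus k}$. A nontrivial irreducible representation always has $C\ge 3h/8$. It has $C \ge h/2$ unless it is the standard representation of $\SU(N)$ or $\Sp(N)$.
\item A stabilizer is called \emph{abelian} if its Lie algebra is abelian. This includes finite stabilizers.
\end{itemize}

\section{Gauge Theories with Scalar Fields}\label{setup}

\subsection{The One-Loop $\beta$-function}
A renormalizable gauge theory on $\RR^4$ has scalars $\phi$ in a real representation $V$ and Weyl fermions in a complex representation $F$. Its dimensionless couplings are the gauge coupling $g>0$, an invariant Yukawa tensor $Y$, and an invariant quartic form $v$ on $V$. We think of $Y$ as a family of symmetric matrices $Y^a$ indexed by an orthonormal basis of $V$. Masses and cubic couplings are arbitrary, and don't enter the flow of $(g,Y,v)$.

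Write $v''$ for the Hessian of $v$, and $\|v''\|$ for its Hilbert--Schmidt norm. Define
\begin{align*}
b&=\tfrac{11}3h-\tfrac23T(F)-\tfrac16T(V),\qquad\qquad P(\phi)=\sum_{A,B}\<X_A\phi,X_B\phi\>^2,\\
B(Y)^a&=\tfrac12\big(Y^c\bar Y^cY^a+Y^a\bar Y^cY^c\big)+2Y^c\bar Y^aY^c+Y^c\re\tr(\bar Y^cY^a).
\end{align*}

\begin{theorem}[\cite{CEL, MV}]\label{flow}
With $t=(16\pi^2)^{-1}\log\mu$, where $\mu$ is the energy scale, the one-loop flow is
\begin{align*}
\frac{dg^2}{dt}&=-2bg^4,\qquad\qquad \frac{dY^a}{dt}=B(Y)^a-3g^2(\Gamma^{T}Y^a+Y^a\Gamma),\\
\frac{dv}{dt}&=\tfrac12\|v''\|^2-3g^2\<\Gamma\phi,\nabla v\>+\tfrac32g^4P+O\big(|Y|^2|v|+|Y|^4\big).
\end{align*}
\end{theorem}

When $V=0$ this is the $\beta$-function computed in \cite{EWY}.

\begin{definition}
A trajectory of this flow is \emph{asymptotically free} if it exists for all $t\ge0$ and tends to zero. In particular $b>0$.
\end{definition}

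\begin{remark}\label{integrality}
The numbers $T(V)$ and $2T(F)$ are integers. For $F_4$ and $E_6$ one has $T(F)\in3\ZZ$ (see \cite{MP}). So $6b=22h-4T(F)-T(V)$ is an integer with the parity of $T(V)$, and for $F_4$ and $E_6$ it is congruent to $22h-T(V)$ modulo $12$. If $b>0$ then
\[\tfrac16\le b\le\tfrac{11}3h<\tfrac92h\le 12C\]
for every nontrivial irreducible representation.
\end{remark}

\subsection{Vacua}
A \emph{potential} is a $G$-invariant polynomial $U$ on $V$ of degree at most four. We won't assume any relation between $U$ and the trajectory under consideration.

\begin{definition}
A \emph{vacuum locus} of $U$ is a non-empty compact invariant set $M\subset V$ with a neighborhood on which $U$ attains its minimum exactly along $M$. We call $V$ \emph{Higgsable} if some potential has a vacuum locus all of whose points have abelian stabilizer.
\end{definition}

The global minima of a potential that grows at infinity form a vacuum locus. So does the orbit of a local minimum at which all physical scalars are massive, or are Goldstone bosons of a global symmetry. In these last cases the stabilizers along $M$ are all isomorphic. The definition therefore includes metastable vacua.

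\begin{lemma}\label{vacua}
\begin{enumerate}
\item A connected set that meets a vacuum locus $M$, and on which $U$ is constant, lies in $M$.
\item If $V$ is Higgsable, this is witnessed by a non-empty open set of potentials.
\item If the sum of $V$ and a trivial representation is Higgsable, then so is $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), note that $M$ is open and closed in its level set. For (2), the points with abelian stabilizer form an open set, by the slice theorem. Inside this set choose a compact invariant neighborhood $\Omega$ of $M$ with $U>U(M)$ on $\partial\Omega$. For any nearby potential the minimizers on $\Omega$ lie in the interior, so they form a vacuum locus. For (3), freeze the neutral fields at their value at a point of $M$.
\end{proof}

\section{The $\beta$-function of the Potential}\label{beta}

\subsection{Generic Trajectories}
Suppose $b>0$, and use the time $s$ defined by $ds=g^2dt$. Since $g^2\sim1/(2bt)$, we have $s\to\infty$ as $t\to\infty$. The following statement makes precise the familiar fact that generic Yukawa couplings can be ignored.

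\begin{prop}\label{generic}
The couplings $(g,Y,v)$ whose trajectory is asymptotically free, but has $Y/g\not\to0$, lie in a set of Lebesgue measure zero.
\end{prop}
\begin{proof}
The ratio $y=Y/g$ satisfies $dy/ds=B(y)-\Lambda y$, where $\Lambda$ is linear and symmetric for the inner product $\re\tr(\bar y^ay'^a)$. This is the gradient flow of the polynomial $\frac14\<y,B(y)\>-\frac12\<y,\Lambda y\>$. Put $Z_{ijkl}=y^a_{ij}y^a_{kl}$. Then
\[0\le\tfrac13\|Z_{ijkl}+Z_{ikjl}+Z_{iljk}\|^2=\sum_{a,c}(\tr\bar y^ay^c)^2+2\tr(\bar y^ay^c\bar y^ay^c).\]
The first sum is at most $\sum(\re\tr\bar y^ay^c)^2$. So, as in \cite{CG}, we find $\<y,B(y)\>\ge\tr\big((\bar y^ay^a)^2\big)\ge\kappa|y|^4$ for some $\kappa>0$.

It follows that a solution which becomes large blows up in finite time. A global solution is therefore bounded, and converges to an equilibrium by the theorem of {\L}ojasiewicz. At an equilibrium $y\ne0$ the linearization has a positive eigenvalue, since its quadratic form takes the value $2\<y,B(y)\>>0$ on $y$. A solution converging to $y$ eventually lies in a local center-stable manifold of positive codimension. Countably many of these manifolds suffice, and their preimages under the flow at integer times have measure zero.
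\end{proof}

\subsection{Admissible Representations}
For a quartic form $r$ on $V$ put
\[E_b(r)=\tfrac12\|r''\|^2-3\<\Gamma\phi,\nabla r\>+2br+\tfrac32P.\]
This is again a quartic form. For each fixed $\phi$, the number $E_b(r)(\phi)$ is a convex function of $r$.

\begin{definition}
We call $V$ \emph{$b$-admissible} if there is a quartic form $r$ with $E_b(r)\le0$ everywhere on $V$.
\end{definition}

\begin{prop}\label{admissible}
If there is an asymptotically free trajectory with $Y/g\to0$, then $V$ is $b$-admissible.
\end{prop}
\begin{proof}
By Theorem \ref{flow}, the ratio $r=v/g^2$ satisfies
\begin{equation}\label{ratio}
\frac{dr}{ds}=E_b(r)+o(1+|r|^2).
\end{equation}
Let $m(s)$ be the mean of $r$ for the standard Gaussian measure on $V$. The mean of $\|r''\|^2$ is a positive definite quadratic form in $r$. So for large $s$ we have
\[m'\ge\kappa|r|^2-K\ge\kappa'm^2-K\]
with positive constants $\kappa,\kappa',K$. Since $m$ doesn't blow up, it is bounded above. Integrating the first inequality now gives $\int_0^s|r|^2=O(s)$.

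We can therefore choose $s_j\to\infty$ such that $r(s_j)$ is bounded and the averages $\bar r_j=s_j^{-1}\int_0^{s_j}r\,ds$ converge, say to $\bar r$. By convexity, at each $\phi$,
\[E_b(\bar r_j)\le\frac1{s_j}\int_0^{s_j}E_b(r)\,ds=\frac{r(s_j)-r(0)}{s_j}+o(1).\]
Hence $E_b(\bar r)\le0$.
\end{proof}

\begin{remark}
The proof uses only (\ref{ratio}). That equation continues to hold if we add any finite number of higher loop corrections to the flow, as long as $b>0$, the couplings tend to zero, and $Y/g\to0$. So Theorem \ref{main} is unaffected by such corrections.
\end{remark}

\begin{lemma}\label{restrict}
Suppose $E_b(r)\le0$.
\begin{enumerate}
\item Every subrepresentation $W\subset V$ is $b$-admissible.
\item Let $K\subset\mathrm O(V)$ be a compact group commuting with $\Gamma$. The inequality still holds when $r$ and $P$ are replaced by their averages over $K$.
\end{enumerate}
\end{lemma}
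\begin{proof}
On $W$ we have $\|(r|_W)''\|\le\|r''\|$, and the other terms restrict. The second claim follows from convexity.
\end{proof}

\subsection{The Sum Rule}
Let $V=\bigoplus_iW_i$ be a non-zero sum of nontrivial irreducibles with indices $T_i$ and Casimir invariants $C_i$, and let $T=\sum T_i$. Define
\[\Delta_0(V)=\sum_iT_i\Big(T-\frac h2-C_i\Big),\qquad \Delta(V)=\Delta_0(V)+\frac{18\,T^2d}{n(n+8)}.\]

\begin{prop}\label{sumrule}
If $V$ is $b$-admissible and $0<b\le11h/3$, then $\Delta(V)<0$. If moreover all the $C_i$ equal $C$, then
\begin{equation}\label{isotypic}
\frac nd+2-\frac h{2C}\le3\Big(1-\frac b{6C}\Big)^2\frac{n+2}{n+8}.
\end{equation}
\end{prop}
\begin{proof}
We take the Gaussian mean $\mathbb E$ of the inequality $E_b(r)\le0$. Write $r=\frac1{12}r_{ijkl}\phi_i\phi_j\phi_k\phi_l$ with a symmetric tensor, and put $u_{ij}=r_{ijkk}$. Wick's lemma gives
\[\mathbb E\|r''\|^2=\|u\|^2+2r_{ijkl}r_{ijkl},\qquad\mathbb E\<\Gamma\phi,\nabla r\>=\tr\Gamma u,\qquad\mathbb E\,r=\tfrac14\tr u.\]
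Using $X_AX_BX_AX_B=\Gamma^2-\frac h2\Gamma$, it also gives
\begin{equation}\label{meanP}
\mathbb E\,P=dT^2-\tfrac h2dT+2\tr\Gamma^2 .
\end{equation}
Pairing the tensor with $\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$ shows that $r_{ijkl}r_{ijkl}\ge3(\tr u)^2/(n(n+2))$. Therefore
\[\|u\|^2+\frac{6(\tr u)^2}{n(n+2)}-6\tr\Big(\big(\Gamma-\tfrac b6\big)u\Big)+3\,\mathbb E\,P\le0.\]
Let $\bar C=dT/n$ be the mean eigenvalue of $\Gamma$. Minimizing separately over the trace and the traceless part of $u$, we get
\[\mathbb E\,P\le3n\Big(\bar C-\frac b6\Big)^2\frac{n+2}{n+8}+3\big(\tr\Gamma^2-n\bar C^2\big).\]
When $\Gamma$ is scalar this is (\ref{isotypic}). In general, substitute (\ref{meanP}) and $\tr\Gamma^2=d\sum T_iC_i$, and use $(\bar C-b/6)^2<\bar C^2$. The result is $d\,\Delta(V)<0$.
\end{proof}

\section{The Higgs Mechanism for Small Representations}\label{higgs}
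Throughout this section $V$ has no trivial summand.

\subsection{Representations of Small Index}
We'll use the following consequence of Schwarz's classification \cite{Schwarz}, pointed out by Dotti, Manohar, and Skiba \cite{DMS}: \emph{if $T(V)<h$, then $\RR[V]^G$ is a polynomial algebra.} Fix homogeneous generators $p_1,\dots,p_m$.

\begin{lemma}\label{regular}
Suppose $T(V)<h$ and $\phi$ has abelian stabilizer $H$. Then $H$ is finite, and $dp_1,\dots,dp_m$ are linearly independent at $\phi$.
\end{lemma}
\begin{proof}
Let $x$ lie in the Lie algebra $\mathfrak h$ of $H$. As a representation of $H$, the space $V$ contains $\g/\mathfrak h$, and $x$ acts trivially on $\mathfrak h$. So $-\tr_Vx^2\ge-\tr_\g x^2$, that is $T(V)|x|^2\ge h|x|^2$. Hence $x=0$.

Let $L$ be the normal space to the orbit. By Luna's slice theorem \cite{Luna}, the map $L_\CC/H\to V_\CC/\!/G_\CC=\CC^m$ is \'etale at the origin. So $L_\CC/H$ is smooth there, and $H$ acts on the real space $L$ through a group generated by reflections. But $G$ is connected, so each element of $H$ has determinant $1$ on $V$ and on $\g$, and therefore on $L$. It follows that $H$ acts trivially on $L$, and that the $p_j$ restrict to local coordinates on $L$.
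\end{proof}

\begin{prop}\label{smallindex}
If $V$ is Higgsable and $T(V)<h$, then either $G=\SU(N)$ and $V\supset(N-1)\St$, or $G=\Sp(N)$ and $V\supset N\,\St$.
\end{prop}
\begin{proof}
Let $U$ and $M$ witness that $V$ is Higgsable, and suppose some $p_j$ has degree at least three. There are no linear invariants, so $U$ is the sum of $cp_j$ and a polynomial in the other generators. Since $dU=0$ on $M$, Lemma \ref{regular} gives $c=0$. Choose a point of $M$ where $p_j$ is maximal. By the same lemma there is a path from this point which increases $p_j$ and fixes the other generators. The path stays in $M$ by Lemma \ref{vacua}(1), which is a contradiction.

So all the generators are quadratic. Write $V=\bigoplus k_iW_i$ with the $W_i$ distinct, and $W_i=\FF_i^{N_i}$ with $\FF_i=\mathrm{End}_G(W_i)$. The quadratic invariants are preserved by $\prod\mathrm U(N_i;\FF_i)$, so this group has the same orbits as $G$. A generic orbit is thus a product of Stiefel manifolds. It is also a finite quotient of $G$, so one of the factors has $\pi_3\otimes\mathbb Q\ne0$.

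A simple group has no irreducible representation of real type and dimension $4$. So for this factor $k_i$ is at least $N_i-2$, $N_i-1$, or $N_i$, according as $\FF_i$ is $\RR$, $\CC$, or $\HH$. Since $G$ is transitive on the Stiefel manifold, its image has codimension at most one in $\SO(N_i)$, $\SU(N_i)$, or $\Sp(N_i)$, and hence is the whole group. The orthogonal case has $T(V)\ge h$, which leaves the other two.
\end{proof}

\subsection{A Tensor and Several Vectors}

\begin{prop}\label{tensor}
Let $V=W\oplus k\,\St$, with $G$ and $W$ as below. If $V$ is Higgsable then $2k\ge N-e$.
\[\begin{array}{c|ccc|cc|cc}
G&\multicolumn{3}{c|}{\SU(N)}&\multicolumn{2}{c|}{\Spin(N),\ N\ge9}&\multicolumn{2}{c}{\Sp(N),\ N\ge4}\\
W&\g,\,S^2\ (N\ge6)&\Lambda^2\ (N=7)&\Lambda^2\ (N\ge8)&\g&S^2_0&\g&\Lambda^2_0\\ \hline
e&3&2&1&4&6&1&0
\end{array}\]
\end{prop}
\begin{proof}
View the tensor as a real-linear operator $\Phi$ on $\FF^N$, which is either symmetric or skew. It is antilinear for the representations $S^2$ and $\Lambda^2$ of $\SU(N)$, and $\FF$-linear otherwise. For the adjoint of $\SU(N)$ we take it Hermitian. Let $Q_1,\dots,Q_k$ be the vectors.

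By classical invariant theory, a potential is a polynomial in the traces $\tr\Phi^j$ with $j\le4$ and the components of the $\FF$-valued products $(Q_i,\Phi^jQ_l)$ with $j\le2$. In our range the volume form contributes only two further invariants of degree at most four. These are $\Phi^{\wedge4}$ for $\Lambda^2\CC^8$ and $\Phi^{\wedge3}\wedge Q_i$ for $\Lambda^2\CC^7$. By Lemma \ref{vacua}(2) we may assume that the coefficient of $\tr\Phi^4$ is non-zero, and that the Hermitian matrix of coefficients of the $(Q_i,\Phi^2Q_l)$ is invertible.

Consider a critical point with abelian stabilizer, and let $E$ be the $\FF$-span of the $Q_i$ and $\Phi Q_i$. The equations $\partial U/\partial Q_i=0$ show that $\Phi^2Q_l\in E$ for all $l$. So $E$ is $\Phi$-invariant, of dimension at most $2k$. For $\Lambda^2\CC^7$ the equations also involve the vector dual to $\Phi^{\wedge3}$. This vector lies in $\ker\Phi$, and we add it to $E$, at the cost of one dimension.

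The complement $E^\perp$ is $\Phi$-invariant too. The stabilizer contains all elements of $G$ which fix $E$ and commute with $\Phi$ on $E^\perp$. A skew form on a complex space of dimension at least two is fixed by an $\SU(2)$, and each eigenline of a quaternionic Hermitian operator gives an $\Sp(1)$. So $\dim E^\perp\le1$ for $\Lambda^2$ and $E^\perp=0$ for $\Lambda_0^2$, which settles these cases.

In the other cases we vary $\Phi$ on $E^\perp$. Only the traces change, so $\Phi|_{E^\perp}$ satisfies a real monic cubic equation. If $\Phi$ is linear and Hermitian it has at most three eigenvalues on $E^\perp$. Their multiplicities are at most one for $\SU(N)$ and at most two for $\Spin(N)$, which gives $e=3$ and $e=6$.

Otherwise the cubic is $\Phi(\Phi^2+c)=0$. Let $m_0$ and $m_1$ be the $\FF$-dimensions of the kernel of $\Phi|_{E^\perp}$ and of its complement. Locally, the stabilizer contains
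\begin{itemize}
\item $\SU(m_0)\times\SO(m_1)$ for $S^2\CC^N$, so $m_0+m_1\le3$;
\item $\SO(m_0)\times\mathrm U(m_1/2)$ for $\mathfrak{so}(N)$, so $m_0+m_1\le4$;
\item $\Sp(m_0)\times\mathrm U(m_1)$ for $\mathfrak{sp}(N)$, so $m_0+m_1\le1$. \qedhere
\end{itemize}
\end{proof}

\subsection{Sporadic Representations}

\begin{prop}\label{accidental}
The following representations are not Higgsable: the adjoint of $F_4$, $E_6$, $E_7$, or $E_8$; the representation $\Lambda^4=\RR^{70}$ of $\SU(8)$; and $\bS\oplus k\,\St$ for $\Spin(15)$ or $\Spin(16)$, where $k\le5$.
\end{prop}
\begin{proof}
Let $W$ be the non-standard summand. We claim that every potential is $\SO(W)$-invariant. Given this, so is every vacuum locus, by Lemma \ref{vacua}(1). We can then rotate the $W$-component of a vacuum so that it is fixed by a root subgroup $\SU(2)$. In the spinor case we choose this subgroup inside a $\Spin(10)$ fixing the vectors.

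Except for $\Spin(15)$, the invariants of $W$ are those of a Weyl group of type $F_4$, $E_6$, $E_7$, or $E_8$, by Chevalley's restriction theorem. Indeed, $\RR^{70}$ and $\RR^{128}$ are the isotropy representations of the split symmetric spaces of $E_7$ and $E_8$. These Weyl groups have no basic invariant of degree $3$ or $4$.

A quartic $\Spin(15)$-invariant on $\RR^{128}$ comes from a $\Spin(16)$-constituent of $S^4\bS$ of highest weight $je_1$. Only $j=0$ and $j=2$ occur as weights. A highest weight vector with $j=2$ would be a quartic invariant of a half-spin representation of $\Spin(14)$, whose only basic invariant has degree $8$ \cite{SK}. So again the only quartic invariant is the fourth power of the norm.

Finally, invariants are even in the spinor, and $S^2\bS$ is $\Lambda^0\oplus\Lambda^3\oplus\Lambda^4\oplus\Lambda^7$ or $\Lambda^0\oplus\Lambda^4\oplus\Lambda^8_+$. It shares no nontrivial constituent with $\St$ or $\St\otimes\St$. So mixed invariants of degree at most four involve the spinor only through its norm.
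\end{proof}

\begin{prop}\label{spinors}
The representations $\bS\oplus\St$ of $\Spin(11)$ and $\bS\oplus2\,\St$ of $\Spin(12)$ are not Higgsable.
\end{prop}
\begin{proof}
In both cases $\bS=\CC^{32}$. Invariants are even in the spinor $S$, and the constituents of $\bS\otimes\bS$ all lie in exterior powers of $\St$.

For $\Spin(11)$ a potential therefore has the form
\[U=f(|S|^2,|Q|^2)+q(S)+\<Q,\sigma(S)\>,\]
with $q$ a quartic invariant and $\sigma$ a quadratic covariant. Non-zero covariants exist, since $\St\subset S^2\CC^{32}$. There is a holomorphic quartic invariant \cite{SK}, whose real and imaginary parts are linearly independent modulo $|S|^4$. So by Lemma \ref{vacua}(2) we may assume that $\sigma\ne0$ and that $q$ is not in the span of $|S|^4$ and $|\sigma|^2$.

Let $(S,Q)\in M$ have abelian stabilizer. The equation $\partial U/\partial Q=0$ says that $\sigma(S)$ is a multiple of $Q$. If $\sigma(S)\ne0$ or $Q=0$, we can write $Q=\tau\sigma(S)$ with $\tau\in\RR$. The stabilizer is then that of $S$. The equation $\partial U/\partial S=0$ says that the differential of $q+\frac\tau2|\sigma|^2$ at $S$ is a multiple of that of $|S|^2$. Both invariants can be taken among the generators of $\RR[\bS]^G$, and $T(\bS)=8<9=h$, so this contradicts Lemma \ref{regular}.

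If instead $\sigma(S)=0$ and $Q\ne0$, then $M$ contains $(S,Q')$ whenever $|Q'|=|Q|$. Comparing $\partial U/\partial S$ at $Q'$ and $-Q'$ shows that $d\sigma$ vanishes at $S$. The zero set of $d\sigma$ is a proper invariant linear subspace, so $S=0$. The stabilizer is then $\Spin(10)$, which is again a contradiction.

For $\Spin(12)$ a potential has the form
\[U=f(|S|^2,\<Q_i,Q_j\>)+q(S)+\<Q_1,\omega(S)Q_2\>,\]
where $\omega$ is a covariant valued in skew operators. Fix a point of $M$ and write $\omega=\omega(S)$. The equations $\partial U/\partial Q_i=0$ say that the span $\Pi$ of the $Q_i$ is $\omega$-invariant. Since $\dim\Pi\le2$, it lies in an eigenspace $E$ of $\omega^2$.

The generic stabilizer in $\bS$ is locally $\SU(2)^3$ \cite{Elashvili}, so a conjugate $H$ of this group fixes $S$. As a representation of $H$, the space $\bS$ is $\g/\mathfrak h$ plus a trivial summand. If one of the three factors has index $j$ on $\St$, comparing indices gives $8j=10j-2$. So $j=1$, and each factor acts on $\St$ as $\HH\oplus\RR^8$.

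The group $H$ commutes with $\omega$. The connected centralizer of $\omega$ acts on $E$ as its unitary group, or as $\SO(E)$ if $\omega|_E=0$. Applying this centralizer to the $Q_i$ alone doesn't change $U$. So, staying within $M$, we can move $\Pi$ into a weight plane for a maximal torus of $H$. The weight can't be non-zero on all three factors, since each factor moves only four dimensions. A factor on which it vanishes fixes $S$, $Q_1$, and $Q_2$.
\end{proof}

\section{The Unbroken Gauge Group}\label{proof}
We can now state the main results.

\begin{theorem}\label{main}
Consider a renormalizable gauge theory with compact simple gauge group, scalars in $V$, and arbitrary fermions. Suppose that it has an asymptotically free trajectory along which $Y/g\to0$. Then every vacuum locus of every potential on $V$ contains a point whose stabilizer has non-abelian Lie algebra.
\end{theorem}

Together with Proposition \ref{generic}, this gives the statement in the introduction.

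\begin{corollary}\label{maincor}
If $V$ is Higgsable, no trajectory with $Y=0$ is asymptotically free, and the asymptotically free couplings form a set of measure zero.
\end{corollary}

\begin{theorem}\label{nofermions}
A renormalizable gauge theory with compact simple gauge group and no fermions has no asymptotically free trajectory unless $G$ acts trivially on $V$.
\end{theorem}

\subsection{Structure of the Argument}
Under the hypothesis of Theorem \ref{main}, $V$ is $b$-admissible by Proposition \ref{admissible}. We must show that it isn't Higgsable. By Lemmas \ref{vacua}(3) and \ref{restrict} we can discard trivial summands, which doesn't change $b$. The zero representation isn't Higgsable. By Lemma \ref{restrict} and Proposition \ref{sumrule},
\begin{equation}\label{test}
\Delta(W)<0\quad\text{for every non-zero subrepresentation }W\subset V.
\end{equation}
In addition, Propositions \ref{vectors} and \ref{spin12} in the appendices show that $V$ contains none of
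\begin{equation}\label{forbidden}
\begin{gathered}
(N-1)\St\text{ for }\SU(N),\qquad N\,\St\text{ for }\Sp(N),\\
(N-2)\St\text{ for }\Spin(N),\ N\ge7,\qquad\bS\oplus3\,\St\text{ for }\Spin(12).
\end{gathered}
\end{equation}
If $T(V)<h$ we are then done, by Proposition \ref{smallindex}. It remains to list the possibilities with $T(V)\ge h$.

\subsection{Lie Theoretic Data}
The representations we need are in Table \ref{data}, up to automorphisms of $G$. Every group also has its adjoint representation, with $n=d$ and $T=C=h$. For a classical group, we call $\g$, $S^2$, $\Lambda^2$, $S^2_0$, and $\Lambda^2_0$ the \emph{tensors}.

\begin{table}[ht]
\[\begin{array}{c|c|c|c|c|c|c}
G&d&h&W&n&T&C\\ \hline
\SU(N)&N^2-1&N&\St&2N&1&(N^2-1)/2N\\
&&&\Lambda^2\ (N\ge5)&N(N-1)&N-2&(N-2)(N+1)/N\\
&&&S^2&N(N+1)&N+2&(N+2)(N-1)/N\\
&&&\Lambda^3\ (N=6)&40&6&21/4\\
&&&\Lambda^4\ (N=8)&70&10&9\\ \hline
\Spin(N)&N(N-1)/2&N-2&\St&N&1&(N-1)/2\\
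(N\ge5)&&&S^2_0&(N-1)(N+2)/2&N+2&N\\
&&&\bS\ (N=7,8,9,10)&8,\,8,\,16,\,32&n/8&d/8\\
&&&\bS\ (N=11,12,15,16)&64,\,64,\,128,\,128&n/8&d/8\\ \hline
\Sp(N)&N(2N+1)&N+1&\St&4N&1&(2N+1)/4\\
&&&\Lambda^2_0&(N-1)(2N+1)&N-1&N\\ \hline
G_2&14&4&\mathbf 7&7&1&2\\
F_4&52&9&\mathbf{26}&26&3&6\\
E_6&78&12&\mathbf{27}&54&6&26/3\\
E_7&133&18&\mathbf{56}&112&12&57/4
\end{array}\]
\caption{Small irreducible real representations.}\label{data}
\end{table}

\begin{lemma}\label{irreducibles}
A nontrivial irreducible $W$ with $\Delta(W)<0$ is an adjoint or appears in Table \ref{data}. Moreover $G\ne\SU(2)$, the adjoint and $S^2$ occur only for $d>28$, and $S^2_0$ occurs only for $N\ge12$.
\end{lemma}
\begin{proof}
The condition reads
\begin{equation}\label{irr}
T-\frac h2-C+\frac{18C}{n+8}<0.
\end{equation}
It implies $n/d=T/C<1+h/2C$, so either $W$ is standard or $n<2d$. By the tables of representations of small dimension \cite{MP, Lubeck}, the only other representations with $n<2d$ are the following, listed with their values of $(n,T)$:
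\begin{itemize}
\item $\Lambda^3$ for $\SU(7)$, $\SU(8)$, and $\Spin(7)$: $(70,10)$, $(112,15)$, $(35,10)$;
\item $\Lambda^3_0$ for $\Sp(3)$ and $\Lambda^4_0$ for $\Sp(4)$: $(28,5)$, $(42,7)$;
\item $\bS$ for $\Spin(13)$, $\Spin(14)$, and $\Spin(17)$: $(128,16)$, $(128,16)$, $(256,32)$;
\item $\mathbf 5$ for $\SU(2)$ and $\mathbf{27}$ for $G_2$: $(5,10)$, $(27,9)$.
\end{itemize}
All of them violate (\ref{irr}). The closest is $\Spin(14)$, where the left side is $0.13\ldots$. The remaining claims follow by substituting into (\ref{irr}).
\end{proof}

\subsection{Reducible Representations}

\begin{lemma}\label{list}
If $T(V)\ge h$, then either $V$ appears in Proposition \ref{accidental} or Proposition \ref{spinors}, or $V=W\oplus k\,\St$, where $W$ is a tensor and $G$ is one of $\SU(N)$ with $N\ge6$, $\Spin(N)$ with $N\ge9$, or $\Sp(N)$ with $N\ge4$.
\end{lemma}
\begin{proof}
We apply (\ref{test}) repeatedly. Often each term of $\Delta_0$ is non-negative, and then $\Delta>0$. The other values we need are these, rounded.
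\[\begin{array}{c|c|c||c|c|c}
F_4&\g\oplus\mathbf{26}&11.09&\Spin(9)&\g\oplus\bS&8.32\\
\Sp(4)&2\Lambda^2_0&3.97&\Spin(10)&2\bS\oplus\St&6.31\\
\SU(6)&\Lambda^3\oplus\St&3.48&\Spin(10)&\bS\oplus4\,\St&0.5\\
\SU(8)&\Lambda^4\oplus\St&0.036&\Spin(11)&\bS\oplus2\,\St&2.25
\end{array}\]

\emph{Small groups.} Let $\kappa$ be the ratio of the largest to the smallest $C_i$. Kantorovich's inequality gives $\sum T_iC_i\le T\bar C(\kappa+1)^2/4\kappa$, where $\bar C=dT/n$. Dividing $\Delta(V)<0$ by $T\bar C$ and using $T\ge h$, we get
\[\frac n{2d}+\frac{18}{n+8}<\frac{(\kappa+1)^2}{4\kappa}.\]
The left side is at least $6/\sqrt d-4/d$. If $d\le21$ this exceeds $1.11$, while $\kappa\le12/7$ by Lemma \ref{irreducibles}, so the right side is below $1.08$. For $\SU(5)$ the left side exceeds $1.05$, and the right side is at most $25/24$. For $\Spin(8)$, and for $\Spin(9)$ if $V$ has no adjoint summand, we have $n\ge8T\ge8h$. The left side then exceeds $1.05$, and the right side is at most $289/288$. So none of these cases occurs.

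\emph{The groups $F_4$, $E_6$, $E_7$, $E_8$.} The sum of the adjoint and any second summand has $\Delta>0$. So do four copies of $\mathbf{26}$, three of $\mathbf{27}$, and two of $\mathbf{56}$. This leaves the adjoint alone, three copies of $\mathbf{26}$, and two copies of $\mathbf{27}$.

\emph{Classical groups with $d>28$.} By (\ref{forbidden}), $V$ has a non-standard summand. Apart from $\Lambda^2_0$ for $\Sp(4)$ and $\bS$ for $\Spin(9)$ and $\Spin(10)$, every non-standard summand satisfies
\[T_i-C_i\ge-1\qquad\text{and}\qquad T_i-h/2\ge1.\]
For a sum of two such summands, both terms of $\Delta_0$ are non-negative. The same is true of $\g\oplus\Lambda_0^2$ for $\Sp(4)$, and of $\g\oplus\bS$ and $3\bS$ for $\Spin(10)$. With the displayed values, this shows that $V$ has exactly one non-standard summand, unless $V=2\bS$ for $\Spin(10)$.

So let $V=W\oplus k\,\St$, with $W$ not a tensor. If $W$ is $\Lambda^3$ or $\Lambda^4$ then $k=0$. If $W=\bS$, then the case $N=9$ has been dealt with, and for $N=10$ the condition $T\ge h$ forces $k\ge4$, which is excluded. For $N=11$ we get $k=1$. For $N=12$ we get $k=2$, using (\ref{forbidden}). For $N=15$ and $16$, every term of $\Delta_0(\bS\oplus6\,\St)$ is non-negative, so $k\le5$.

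\emph{Four borderline cases.} Four of the surviving representations are not in the statement of the lemma. Each of them violates (\ref{isotypic}) once we use the lower bound on $b$ from Remark \ref{integrality}.
\[\begin{array}{c|c|c|c|c}
G&V&b\text{ is at least}&\text{left side}&\text{right side is at most}\\ \hline
\SU(6)&\Lambda^3&1/3&18/7>2.571&\frac{21}8(\frac{187}{189})^2<2.570\\
\Spin(10)&2\bS&1/3&122/45>2.71&\frac{11}4(\frac{401}{405})^2<2.70\\
F_4&3\cdot\mathbf{26}&3/2&11/4&\frac{120}{43}(\frac{23}{24})^2<2.57\\
E_6&2\cdot\mathbf{27}&2&35/13>2.69&\frac{165}{58}(\frac{25}{26})^2<2.64
\end{array}\]
\end{proof}

\subsection{Completing the Proof}
\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{list} and Propositions \ref{accidental} and \ref{spinors}, we may assume that $V=W\oplus k\,\St$ with $W$ a tensor. Suppose $V$ is Higgsable. Then $k\ge k_0=\lceil(N-e)/2\rceil$ by Proposition \ref{tensor}. That proposition omits $\Lambda^2$ for $\SU(6)$, but there $T\ge h$ gives $k\ge k_0=2$. We'll show that $\Delta(W\oplus k_0\St)>0$, contradicting (\ref{test}).

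The middle column below is a lower bound for $\Delta_0(W\oplus k\,\St)$, read off from Table \ref{data}. At $k=k_0$ it is a quadratic polynomial in $N$ for each parity of $N$. It is non-negative except at the pairs $(N,k_0)$ in the last column, where we give the value of $\Delta$ itself.
\[\begin{array}{c|c|l}
\SU(N),\ \g&N(k-\frac N2)+k^2&(6,2)\ 8.37;\ \ (7,2)\ 4.61;\ \ (9,3)\ 6.56;\ \ (11,4)\ 10.50\\[2pt]
\SU(N),\ S^2&(N+2)(k+1-\frac N2)+k(k+2)&\\[2pt]
\SU(N),\ \Lambda^2&(N-2)(k-1-\frac N2)+k(k-2)&(6,2)\ 0.27;\ \ (7,3)\ 4.30;\ \ (9,4)\ 7.24\\[2pt]
\Spin(N),\ \g&(N-2)(k+1-\frac N2)+k(k-\frac12)&(10,3)\ 15.24\\[2pt]
\Spin(N),\ S^2_0&(N+2)(k+3-\frac N2)+k(k+\frac72)&\\[2pt]
\Sp(N),\ \g&(N+1)(k-\frac{N+1}2)+k(k+\frac14)&(5,2)\ 4.98\\[2pt]
\Sp(N),\ \Lambda^2_0&(N-1)(k-\frac{N+3}2)+k(k-\frac74)&(4,2)\ 0.098;\ \ (5,3)\ 3.91;\ \ (6,3)\ 0.77;\ \ (8,4)\ 3.20
\end{array}\]
In every case $\Delta>0$.
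\end{proof}

\begin{proof}[Proof of Theorem \ref{nofermions}]
Here $Y=0$, so an asymptotically free trajectory makes $V$ admissible. Discard the trivial summands, and suppose $V\ne0$. By Lemma \ref{irreducibles} every summand has $5/12\le C_i/h\le6/5$. Since $\Delta_0(V)<0$ we have $T(V)<h/2+\max C_i\le1.7h$. As there are no fermions, $\kappa=b/3h$ lies in $[9/8,11/9]$.

Apply (\ref{isotypic}) to one irreducible summand, and put $\eta=h/2C\in[5/12,6/5]$. We get
\[2-\eta-3(1-\kappa\eta)^2<0.\]
The left side is concave in each variable separately, and is positive at the four corners of the rectangle. This is a contradiction.
\end{proof}

\appendix
\section{Many Copies of the Standard Representation}
The Gaussian average in the sum rule isn't enough to exclude the obvious Higgsable representations. For these we use their flavor symmetry, which reduces the problem to two couplings. The corresponding fixed point equations for $\mathrm O(N)$ and $\SU(N)$ were studied in \cite{CEL}.

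\begin{prop}\label{vectors}
Let $0<b\le11h/3$. Then $k\,\St$ is not $b$-admissible in any of the following cases: $\Spin(N)$ with $k=N-2$ and $N\ge7$; $\SU(N)$ with $k=N-1$; $\Sp(N)$ with $k=N$.
\end{prop}
\begin{proof}
For $\SU(2)=\Sp(1)$ and $\SU(3)$ we have $\Delta>0$, so we exclude these groups. View $\phi$ as an $N\times k$ matrix over $\FF$ with singular values $z_i$. Put $p_j=\sum z_i^j$, $\nu=\dim_\RR\FF$, and $m=\nu(N+k-1)+2$. The form $P$ is invariant under $\mathrm U(N;\FF)\times\mathrm U(k;\FF)$. So by Lemma \ref{restrict} it is enough to consider $r=xp_4+yp_2^2$.

The Hessian of $p_4$ has the following eigenvalues: $12z_i^2$ with multiplicity one, $4z_i^2$ with multiplicity $\nu(N-k+1)-1$, and $4(z_i^2+z_j^2\pm z_iz_j)$ for $i<j$ with multiplicity $\nu$. The Hessian of $p_2^2$ is $4p_2+8\phi\otimes\phi$. Evaluate at a point with $p_2=1$ and $p_4=\rho$, where $\rho$ may be anything in $[1/k,1]$. With $a=\rho(m-3\nu+6)+3\nu$, we find
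\[E_b(r)=8ax^2+16(m+6\rho)xy+8(n+8)y^2-(12C-2b)(\rho x+y)+\tfrac32P.\]
For $\Spin(N)$, $\SU(N)$, and $\Sp(N)$ respectively,
\[P=\frac{(N-2)\rho+1}4,\qquad\frac{(N-4/N)\rho+1+2/N^2}8,\qquad\frac{(N+1)\rho+1}{16}.\]
We have $|12C-2b|<12C$. Minimizing over $x$ and $y$ shows that $E_b(r)>0$ at this point whenever $L>1+R$, where
\[L=\frac{(n+8)P}{3C^2},\qquad R=\frac{((n+2)\rho-m)^2}{(n+8)a-(m+6\rho)^2},\]
provided the denominator of $R$ is positive. It is positive for each of the choices below.

For $\Spin(N)$ take $\rho=3/k$. Since $k\ge5$,
\[L=\frac{4(N^2-2N+8)}{3(N-1)^2}>\frac43,\qquad R=\frac{(k^2+3k+6)^2}{5k^4+24k^3+27k^2+36k-324}<\frac13.\]
For $\SU(N)$ take $\rho=3/N$. Since $N\ge4$,
\[L=\frac{(2N^2-2N+8)(2N^2-5)}{3(N^2-1)^2}>\frac65,\qquad R=\frac{(N^2-2N+3)^2}{5N^4-8N^3+2N^2+6N-81}<\frac15.\]
These two inequalities amount to $2N^2((N-5)^2+8)+50N>218$ and $12N^2(N-4)+66N>126$.

For $\Sp(N)$ take $\rho=3/(N+1)$. Then
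\[L=\frac{16(N^2+2)}{3(2N+1)^2},\qquad R=\frac{(2N^2-3N+4)^2}{20N^4-13N^2-88}.\]
The numerator of $L-1-R$ is $N^4(32N^2-144N+360)+N(180N^2-708N+936)-2600$. The first quadratic is at least $198$ and the second is positive, so the numerator is positive for $N\ge2$.
\end{proof}

\section{A Calculation for $\Spin(12)$}

\begin{prop}\label{spin12}
For $1/6\le b\le110/3$, the representation $\bS\oplus3\,\St$ of $\Spin(12)$ is not $b$-admissible.
\end{prop}
\begin{proof}
We average over $\mathrm O(64)\times\mathrm O(36)$, using Lemma \ref{restrict}. Let $x$ and $y$ be the squared norms of the two components, so that $r=\frac14(\lambda_1x^2+2\lambda_3xy+\lambda_2y^2)$. The average of $P$ is $\frac{39}{16}x^2+\frac{11}8xy+\frac{99}{76}y^2$. Here the outer coefficients come from (\ref{meanP}) divided by $n(n+2)$, and the middle one is $2C_1C_2/d$.

The averaged inequality says that $x^2E_1+2xyE_3+y^2E_2\le0$ for all $x,y\ge0$, where
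\begin{align*}
E_1&=144\lambda_1^2+72\lambda_3^2-(99-2b)\lambda_1+\tfrac{117}8,\\
E_2&=88\lambda_2^2+128\lambda_3^2-(66-2b)\lambda_2+\tfrac{297}{38},\\
E_3&=\lambda_3(132\lambda_1+76\lambda_2+8\lambda_3)-(\tfrac{165}2-2b)\lambda_3+\tfrac{33}8.
\end{align*}
Combining the points $(x,y)=(4/3,1)$ and $(1,0)$ with weights $3$ and $2/3$, we get $6E_1+8E_3+3E_2\le0$.

Put $\ell_1=6(99-2b)$, $\ell_2=3(66-2b)$, and $\ell_3=8(\frac{165}2-2b)$. Completing squares, the minimum of $6E_1+8E_3+3E_2$ over the $\lambda_i$ is
\[\frac{10959}{76}-\frac{\ell_1^2}{3456}-\frac{\ell_2^2}{1056}-\frac{11}{9120}\Big(\ell_3-\frac{11}{18}\ell_1-\frac{38}{33}\ell_2\Big)^2.\]
This is a concave function of $b$. It exceeds $0.34$ at $b=1/6$ and $136$ at $b=110/3$, so it is positive on the whole interval, a contradiction.
\end{proof}

\end{document}
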